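# Demand Systems That Are Both Flexible and Globally Regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two closed-form demand systems that are consistent with utility maximization at all positive prices and incomes and are nevertheless flexible. The first matches arbitrary budget shares, income effects and full-rank substitution effects at a base point, using the smallest possible number of parameters. The second comes from an indirect utility function that is linear in non-negative coefficients. It approximates every smooth utility-maximizing demand system, together with its elasticities, at the rate of an unrestricted series up to a logarithmic factor. It can be fitted by linear programming, and the fitted system attains the minimax rate of uniform convergence.

## 1. Introduction

We consider the choice of a functional form for a system of demand equations. Two properties are usually asked of such a form. It should be *globally regular*, that is, generated by well-behaved preferences at all prices and incomes, since counterfactual and welfare calculations depend on this. It should also be *flexible*, so that elasticities are determined by the data. The standard forms give up one property to obtain the other. Cobb–Douglas and CES systems are regular but restrictive. The translog (Christensen, Jorgenson and Lau, 1975) and the almost ideal system (Deaton and Muellbauer, 1980) are flexible but regular only on part of the price space. Lau (1986) showed that the conflict is unavoidable for parsimonious cost functions that are linear in their parameters. Reconciling the two properties is a long-standing problem in demand analysis; see the survey by Barnett and Serletis (2008). In this paper, we reconcile them under both of the standard definitions of flexibility.

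The first definition, due to Diewert (1971), asks the form to reproduce arbitrary demands and elasticities at one point. We meet it by passing a quadratic index through a square-root link that keeps its gradient bounded. The parameters of the resulting *square-root form* are the base shares, income effects and substitution effects themselves. The usual restrictions on these quantities at the base point make the system regular everywhere.

The second definition, due to Gallant (1981), asks a sequence of forms to approximate demands and their derivatives uniformly over a region. We meet it with the *exponential series form*, a non-negative combination of fixed exponentials of normalized prices. Regularity is then automatic. One might expect the sign constraints to exclude some substitution patterns, or at least to limit the order of approximation. We show that they do neither.

The series form also leads to a simple estimator. Any preliminary nonparametric estimate of demand can be converted into a globally regular system by linear programming, at the same rate of uniform convergence. We prove that the resulting rate is minimax optimal.

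The literature on this problem is large, and we mention only the closest work. Caves and Christensen (1980) showed that the regular regions of flexible forms can be small. Diewert and Wales (1987) imposed curvature globally without losing flexibility, but their normalized quadratic is not globally monotone (Barnett and Usui, 2006). Cooper and McLaren (1996) obtained regularity on a cone of prices and expenditures, and McLaren and Yang (2016) constructed globally regular systems of arbitrary Engel rank. Nearest to our first result, Perroni and Rutherford (1995) showed that a multi-stage nested CES function can be calibrated to any regular matrix of substitution elasticities; see also Tishler and Lipovetsky (2000). These results concern cost functions. Our form allows arbitrary income effects as well, and it is one analytic formula with no redundant parameters.

Among series forms, Gallant and Golub (1984) imposed curvature on the Fourier form numerically over a chosen set of prices. The Müntz–Szász series of Barnett and Jonas (1983) and Barnett, Geweke and Wolfe (1991) is globally regular under sign constraints, but Terrell (1995) showed that these constraints rule out complementary inputs. The piecewise linear functions of Afriat (1967) are globally regular but do not approximate elasticities. Our second result builds on two ideas from other fields. Calafiore, Gaubert and Possieri (2020) showed that log-sum-exp functions approximate convex functions uniformly. Kruijer, Rousseau and van der Vaart (2010) obtained high-order approximations by positive normal mixtures through repeated correction of the mixing density. We carry out such a correction for a kernel that depends on the preferences being approximated.

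Section 2 presents the square-root form, Section 3 the exponential series form, and Section 4 the estimator. All proofs are collected in the appendices.

## 2. The Square-Root Form

This section gives a parsimonious demand system that is globally regular and flexible at a point.

There are $n\ge2$ goods with prices $p\in\mathbb R^n_{++}$, income is $m>0$, and $y=p/m$. An indirect utility function $V(y)$ is *regular* on an open convex set if, on that set, it is twice continuously differentiable and quasi-convex and all its first partial derivatives are negative. It is *globally regular* if it is regular on $\mathbb R^n_{++}$. Roy's identity gives the demand system
$$
x_V(y)=\frac{\nabla V(y)}{y^\top\nabla V(y)},\tag{1}
$$
which is unchanged by increasing transformations of $V$.

The globally regular functions that we construct are convex. For such a function, $x_V(y)$ is the unique maximizer on the budget set of the non-decreasing, quasi-concave utility function
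$$
U(x)=\inf\{e^{V(z)}:z\in\mathbb R^n_{++},\ z^\top x\le1\}.
$$
Indeed, every affordable $x$ has $U(x)\le e^{V(y)}$, and by the Kuhn–Tucker conditions equality holds if and only if $x=x_V(y)$.

Choose units so that the base point is $p=\iota$, $m=1$, where $\iota$ is the vector of ones. Demands and elasticities at this point are summarized by
$$
s=x,\qquad b=\frac{\partial x}{\partial m},\qquad S=-\Big(\frac{\partial x}{\partial p^\top}+b\,s^\top\Big),\tag{2}
$$
so that $-S$ is the Slutsky matrix. We write $\theta=(s,b,S)$.

**Assumption 2.1.** *The entries of $s$ are positive, $\iota^\top s=\iota^\top b=1$, and $S$ is symmetric and positive semi-definite with $S\iota=0$ and rank $n-1$.*

Apart from the rank condition, which holds generically, every regular system satisfies these restrictions. The signs of the entries of $b$ are free. The set $\Theta$ of triples satisfying Assumption 2.1 has dimension $(n-1)(n+4)/2$, so a smooth family that matches all of them needs at least that many parameters.

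For $\theta\in\Theta$, let $d=b-s$, let $S^+$ be the Moore–Penrose inverse of $S$, and put
$$
H=S+ds^\top+sd^\top+(d^\top S^+d)\,ss^\top,\qquad \kappa=\sum_{i=1}^n\frac{H_{ii}}{s_i^2},\qquad Q(y)=(y-\iota)^\top H(y-\iota).
$$
The square-root form is
$$
V_\theta(y)=-s^\top y+\frac{Q(y)}{1+\sqrt{1+\kappa Q(y)}}.\tag{3}
$$
Its demand system is
$$
x_\theta(y)=\frac{g(y)}{y^\top g(y)},\qquad g(y)=s-\frac{H(y-\iota)}{\sqrt{1+\kappa Q(y)}}.\tag{4}
$$

**Theorem 2.1.** *Let $\theta$ satisfy Assumption 2.1. Then $V_\theta$ is convex and globally regular, and the triple (2) computed from $x_\theta$ equals $\theta$. Moreover, $x_\theta(y)$ is real analytic in $(\theta,y)$ on $\Theta\times\mathbb R^n_{++}$.*

The form is therefore flexible, parsimonious and globally regular, and it treats the goods symmetrically. With $\kappa=0$, (3) would be an ordinary quadratic, which has the same local properties but can predict negative quantities. The square root in (4) leaves the first derivatives at the base point unchanged and keeps each $g_i$ between $0$ and $2s_i$.

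The same device works for production. A unit cost function is globally regular if it is positive, non-decreasing, concave and linearly homogeneous on $\mathbb R^n_{++}$. No rank condition is needed here.

**Theorem 2.2.** *Let $s$ have positive entries summing to one, and let $S$ be symmetric and positive semi-definite with $S\iota=0$. Put $\kappa=\sum_iS_{ii}/s_i^2$. Then*
$$
c(p)=s^\top p-\frac{p^\top Sp}{s^\top p+\sqrt{(s^\top p)^2+\kappa\,p^\top Sp}}\tag{5}
$$
*is globally regular, with $c(\iota)=1$, $\nabla c(\iota)=s$ and $\nabla^2c(\iota)=-S$.*

Setting $\kappa=0$ in (5) gives a normalized quadratic of Diewert and Wales (1987). Thus a change of deflator makes that form globally monotone without adding a parameter. The theorem of Lau (1986) does not apply because the new deflator depends on $S$.

**Remark 2.1.** Take $n=2$, $s=(1/2,1/2)$, $b=(-1,2)$ and $S_{11}=1/4$. Up to a constant, (3) becomes
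$$
V(y)=-\tfrac12(y_1+y_2)+\tfrac1{20}\sqrt{1+20(y_1+2y_2-3)^2}.
$$
At the base point $\partial x_1/\partial p_1=1/4$, so this globally regular system has a Giffen good. ∎

**Remark 2.2.** The proof of Theorem 2.1 uses the rank condition to ensure that $d$ lies in the range of $S$ and that $S^+$ is analytic. When $S$ has lower rank and $d$ lies outside its range, we do not obtain an exact match. Corollary 3.1 below shows that these boundary cases can be approximated arbitrarily well. The square-root link itself is familiar as a smooth robust loss (Charbonnier et al., 1997). ∎

## 3. The Exponential Series Form

We now turn from flexibility at a point to flexibility over a region.

For an integer $N\ge3$, let $\lambda=N/\log^2N$. Let $\Omega_N$ be the set of non-negative arrays $\omega=(\omega_k)$, indexed by $k\in\{1,\dots,N\}^n$, that sum to one. The exponential series form is
$$
V_\omega(y)=\sum_k\omega_k\exp(-\lambda k^\top y),\qquad\omega\in\Omega_N.\tag{6}
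$$
Each exponential is convex and has negative partial derivatives, so $V_\omega$ is globally regular for every $\omega\in\Omega_N$. Its demand system is
$$
x_\omega(y)=\frac{\sum_k\omega_k\,k\exp(-\lambda k^\top y)}{\sum_k\omega_k\,(k^\top y)\exp(-\lambda k^\top y)}.\tag{7}
$$
This is a multinomial logit average of the bundles $k$, scaled to exhaust the budget.

Fix a compact box $\mathcal Y$ with non-empty interior. Fix also a bounded open box $\mathcal U\supset\mathcal Y$ whose closure lies in $\mathbb R^n_{++}$. For a function $u$ on $\mathcal U$, let $\|u\|_l$ be the supremum over $\mathcal U$ of the absolute values of $u$ and its partial derivatives up to order $l$. For a vector- or matrix-valued function, let $\|\cdot\|_{\mathcal Y}$ be the supremum over $\mathcal Y$ of the largest absolute entry. We write $V_0$ for the true indirect utility function and $x_0=x_{V_0}$.

**Assumption 3.1.** *For an integer $r\ge2$ and a constant $B$, we have $V_0\in C^{r+2}(\mathcal U)$ and $\|V_0\|_{r+2}\le B$. Throughout $\mathcal U$, $\partial_iV_0\le-1/B$ for all $i$, and $v^\top\nabla^2V_0\,v\ge|v|^2/B$ for all $v$ orthogonal to $\nabla V_0$.*

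The assumption says that preferences are smooth, all goods are bought, and the Slutsky matrix has rank $n-1$. It implies that $x_0$ has $r+1$ bounded derivatives. It allows complements, inferior goods and Engel curves of any rank, and it does not require $V_0$ to be convex.

**Theorem 3.1.** *Under Assumption 3.1, there are constants $C$ and $N_0$, depending only on $(n,r,B,\mathcal Y,\mathcal U)$, such that for every $N\ge N_0$ some $\omega\in\Omega_N$ satisfies*
$$
\|x_\omega-x_0\|_{\mathcal Y}\le C\Big(\frac{\log N}{N}\Big)^{r+1}\qquad\text{and}\qquad\|Dx_\omega-Dx_0\|_{\mathcal Y}\le C\Big(\frac{\log N}{N}\Big)^{r}.
$$

Unrestricted polynomials or splines with $N^n$ coefficients per equation approximate functions of this smoothness at the rates $N^{-r-1}$ and $N^{-r}$. Global regularity thus costs at most a logarithmic factor. The basis in (6) depends on neither $V_0$ nor $r$.

If no rate is required, the extra smoothness and the rank condition can be dropped.

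**Corollary 3.1.** *If $V_0$ is regular on $\mathcal U$, then*
$$
\inf_{\omega\in\Omega_N}\big(\|x_\omega-x_0\|_{\mathcal Y}+\|Dx_\omega-Dx_0\|_{\mathcal Y}\big)\to0\quad\text{as }N\to\infty.
$$

So every member of the family (6) is globally regular, and every regular demand system is a limit of members, elasticities included.

There is also a version for cost functions. Write $p=(p_{-n},p_n)$ and, with $k$ ranging over $\{1,\dots,N\}^{n-1}$, define
$$
c_\omega(p)=-\frac{p_n}{\lambda N}\log\sum_k\omega_k\exp\Big(-\frac{\lambda k^\top p_{-n}}{p_n}\Big),\qquad\omega_k\ge0,\quad0<\sum_k\omega_k\le1.\tag{8}
$$

**Corollary 3.2.** *Every function (8) is a globally regular unit cost function. Conversely, let $c_0$ be a unit cost function, put $g_0(z)=c_0(z,1)$, and take the boxes $\mathcal Y\subset\mathcal U$ in $\mathbb R^{n-1}_{++}$. Suppose that $g_0\in C^{r+2}(\mathcal U)$ with $r\ge2$ and $\|g_0\|_{r+2}\le B$. Suppose also that, for $z\in\mathcal U$, $\nabla^2g_0(z)\preceq-I/B$ and $\nabla c_0(z,1)\in[1/B,1)^n$. Then, for all large $N$, some function (8) satisfies*
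$$
\sup_{z\in\mathcal Y}\big|\partial^\gamma\{c_\omega(z,1)-c_0(z,1)\}\big|\le C\Big(\frac{\log N}N\Big)^{r+2-|\gamma|},\qquad|\gamma|\le2.
$$

The upper bound of one on the input coefficients is a choice of the unit of output. In contrast with the sign-constrained Müntz–Szász series, complementary inputs are allowed.

**Remark 3.1.** A non-negative sum of exponentials is a very special function, and (6) cannot approximate a general $V_0$. It does not need to, because utility is ordinal. The proof first transforms $V_0$ into a strongly convex function $f$ and then approximates $\exp(\lambda Nf)$ with small relative error. Each term of (6) supplies one tangent plane of $f$ and matters only near the point of tangency. The coefficients therefore control the shape of demand locally. ∎

## 4. Estimation

This section shows how to fit the exponential series form and establishes that the fit converges at the optimal rate.

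We observe independent copies $(Y_t,X_t)$, $t=1,\dots,T$, of normalized prices $Y$ and quantities $X\ge0$, with $Y^\top X=1$ and $\mathbb E[X\mid Y]=x_0(Y)$. Let $\mathcal G\subset\mathcal Y$ be a finite grid that comes within distance $N^{-r-3}$ of every point of $\mathcal Y$.

**Algorithm 4.1 (Exponential Series Estimator).**

1. Compute an unrestricted nonparametric estimate $\widetilde x$ of $x_0$.
2. Find $\widehat\omega\in\Omega_N$ that minimizes
$$
\max_{y\in\mathcal G}\max_{i\le n}|x_{\omega,i}(y)-\widetilde x_i(y)|
$$
to within $N^{-r-1}$, and report $V_{\widehat\omega}$ and $x_{\widehat\omega}$.

By (7), the criterion in Step 2 is at most $\eta$ if and only if, for all $y\in\mathcal G$ and all $i$,
$$
\Big|\sum_k\omega_k\big(k_i-\widetilde x_i(y)\,k^\top y\big)e^{-\lambda k^\top y}\Big|\le\eta\sum_k\omega_k\,(k^\top y)\,e^{-\lambda k^\top y}.
$$
These are linear inequalities in $\omega$. Step 2 is therefore solved by bisection on $\eta$, with one linear program per step, as is standard for quasi-convex problems (Boyd and Vandenberghe, 2004). No constraints on derivatives are needed.

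**Theorem 4.1.** *Under Assumption 3.1, $V_{\widehat\omega}$ is globally regular in every sample, and for $N\ge N_0$,*
$$
\|x_{\widehat\omega}-x_0\|_{\mathcal Y}\le2\|\widetilde x-x_0\|_{\mathcal Y}+C\Big(\frac{\log N}{N}\Big)^{r+1}.
$$

Put
$$
\varepsilon_T=\Big(\frac{\log T}{T}\Big)^{(r+1)/(2r+2+n)}.
$$
If $Y$ has a density on $\mathcal U$ that is bounded and bounded away from zero, local polynomial regression gives $\|\widetilde x-x_0\|_{\mathcal Y}=O_p(\varepsilon_T)$ (Stone, 1982). With $N=\lceil T^{1/(2r+2+n)}\log T\rceil$, Theorem 4.1 then yields $\|x_{\widehat\omega}-x_0\|_{\mathcal Y}=O_p(\varepsilon_T)$. Although utility maximization restricts $x_0$, no estimator can use this to converge faster.

**Theorem 4.2.** *Let $B$ be large enough. Let $\mathcal P$ be the set of distributions of $(Y,X)$ as above for which $Y$ is uniform on $\mathcal U$ and Assumption 3.1 holds. There is $c>0$ such that, for all large $T$, every estimator $\check x$ satisfies*
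$$
\sup_{P\in\mathcal P}P\big(\|\check x-x_0\|_{\mathcal Y}\ge c\,\varepsilon_T\big)\ge\tfrac12.
$$

**Remark 4.1.** These two theorems concern the estimated demands. We do not claim an optimal rate for the estimated elasticities. As with any fully nonparametric method, the number of coefficients grows exponentially in $n$, so with many goods the square-root form is the practical choice. ∎

## Appendix A. Proofs for Section 2

**Proof of Theorem 2.1.** The kernel of $S$ is spanned by $\iota$, and $\iota^\top d=0$. Hence $v=S^+d$ satisfies $Sv=d$, and
$$
H=(I+sv^\top)S(I+vs^\top)\succeq0.
$$
Since $H$ agrees with $S$ as a quadratic form on $s^\perp$, it is non-zero, and so $\kappa>0$. We can write
$$
V_\theta(y)=-s^\top y+\kappa^{-1}\big(\sqrt{1+\kappa Q(y)}-1\big).
$$
The square root is the Euclidean norm of an affine function of $y$, so $V_\theta$ is convex. Differentiation gives $\nabla V_\theta=-g$, which proves (4). By the Cauchy–Schwarz inequality and $H_{ii}\le\kappa s_i^2$,
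$$
|(H(y-\iota))_i|\le\sqrt{H_{ii}Q(y)}\le s_i\sqrt{\kappa Q(y)}<s_i\sqrt{1+\kappa Q(y)}.
$$
Thus every $g_i$ is positive, and $V_\theta$ is globally regular.

At $y=\iota$ we have $g=s$, $Dg=-H$ and $y^\top g=1$. Also, $H\iota=d+(d^\top S^+d)s$. Therefore $x_\theta(\iota)=s$ and
$$
Dx_\theta(\iota)=-H-s(s-H\iota)^\top=-S-(d+s)s^\top=-S-bs^\top.
$$
Because $y=p/m$, this matrix is $\partial x/\partial p^\top$ at the base point, and $\partial x/\partial m=-Dx_\theta(\iota)\iota=b$. So the triple (2) equals $\theta$.

Finally, $S^+d=(S+\iota\iota^\top)^{-1}d$, so $H$ and $\kappa$ are rational functions of $\theta$ without poles in $\Theta$. Analyticity follows from $1+\kappa Q>0$ and $y^\top g>0$. ∎

**Proof of Theorem 2.2.** If $S=0$, then $c(p)=s^\top p$ and the claim is clear. Otherwise $\kappa>0$. Put $w=s^\top p$ and $R=(w^2+\kappa p^\top Sp)^{1/2}$, so that $c=w-(R-w)/\kappa$. Since $R$ is a seminorm in $p$, the function $c$ is concave and linearly homogeneous. Its gradient is
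$$
\nabla c=s-\frac{Sp}{R}+\frac1\kappa\Big(1-\frac wR\Big)s.
$$
The last term is non-negative, and $|(Sp)_i|\le s_i(\kappa p^\top Sp)^{1/2}<s_iR$. So $\nabla c$ has positive entries, and $c=p^\top\nabla c>0$.

Since $p^\top Sp=(p-\iota)^\top S(p-\iota)$ and the denominator in (5) equals $2$ at $\iota$, we have
$$
c(p)=s^\top p-\tfrac12(p-\iota)^\top S(p-\iota)+O(|p-\iota|^3).
$$
This gives the stated value and derivatives. ∎

## Appendix B. Proofs for Section 3

From here on, $h=\log N/N$, so that $\lambda N=h^{-2}$. The letters $c$ and $C$ denote positive constants that depend only on $(n,r,B,\mathcal Y,\mathcal U)$ and may change between occurrences.

**Proof of Theorem 3.1.** We first make $V_0$ convex by a classical argument (Debreu, 1952). At a point of $\mathcal U$, write a vector as $v=v_0+\alpha\nabla V_0/|\nabla V_0|$ with $v_0\perp\nabla V_0$. Since $\nabla^2V_0$ has operator norm at most $nB$,
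$$
v^\top\nabla^2V_0\,v\ge\frac{|v_0|^2}B-2nB|v_0||\alpha|-nB\alpha^2\ge\frac{|v_0|^2}{2B}-(2n^2B^3+nB)\alpha^2.
$$
As $|\nabla V_0|\ge1/B$, there is $\rho>0$ depending only on $(n,B)$ such that
$$
\nabla^2V_0+\rho\,\nabla V_0\nabla V_0^\top\succeq I/(2B)\quad\text{on }\mathcal U.
$$
Let $f=\epsilon\exp(\rho V_0)$ with $\epsilon=(2\rho Be^{\rho B})^{-1}$. Then $\|f\|_{r+2}\le C$, $\nabla^2f\succeq cI$ and $-\nabla f\in[c,1/2]^n$.

Lemma D.1 provides non-negative coefficients such that $f_N=h^2\log\sum_k\omega_ke^{-\lambda k^\top y}$ satisfies
$$
\|\nabla f_N-\nabla f\|_{\mathcal Y}\le Ch^{r+1},\qquad\|\nabla^2f_N-\nabla^2f\|_{\mathcal Y}\le Ch^r.
$$
Rescaling $\omega$ to lie in $\Omega_N$ changes $f_N$ only by a constant. By the invariance of (1), $x_f=x_0$ and $x_{f_N}=x_\omega$. Where $y^\top\nabla V$ is bounded away from zero, $x_V$ is a smooth function of $(y,\nabla V)$, and $Dx_V$ is a smooth function of $(y,\nabla V,\nabla^2V)$. Since $y^\top\nabla f\le-c$ on $\mathcal Y$, both bounds follow for large $N$. ∎

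**Proof of Corollary 3.1.** Take an open box $\mathcal U'\supset\mathcal Y$ with closure in $\mathcal U$. For small $\epsilon>0$, define $\phi_i(y)=y_i-\epsilon y_i^2$ and $V_\epsilon=V_0\circ\phi$ near the closure of $\mathcal U'$. Then
$$
\nabla^2V_\epsilon=(D\phi)^\top(\nabla^2V_0\circ\phi)\,D\phi+2\epsilon\operatorname{diag}(-\nabla V_0\circ\phi).
$$
If $v\perp\nabla V_\epsilon$, then $(D\phi)v\perp\nabla V_0\circ\phi$, so the first term is non-negative at $v$ by quasi-convexity of $V_0$. The second term is positive definite. By compactness, $V_\epsilon$ satisfies the gradient and curvature conditions of Assumption 3.1 on $\mathcal U'$ for some $B$.

These conditions survive small $C^2$ perturbations, with a larger $B$. A fine enough mollification of $V_\epsilon$ therefore satisfies all of Assumption 3.1 on $\mathcal U'$ with $r=2$. Such functions come arbitrarily close to $V_0$ in $C^2(\mathcal U')$, so their demands and Jacobians come arbitrarily close to $x_0$ and $Dx_0$ on $\mathcal Y$. Applying Theorem 3.1 to each of them completes the proof. ∎

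**Proof of Corollary 3.2.** The function $g(z)=c_\omega(z,1)$ is concave on $\mathbb R^{n-1}$ and has a positive gradient. Also, $g(0)=-h^2\log\sum_k\omega_k\ge0$. Its perspective $c_\omega(p)=p_ng(p_{-n}/p_n)$ is therefore positive, concave, linearly homogeneous and increasing in $p_{-n}$. By concavity,
$$
\partial_nc_\omega=g(z)-z^\top\nabla g(z)\ge g(0)\ge0.
$$

For the converse, apply Lemma D.1 in dimension $n-1$ to $f=-g_0$. This gives the error bounds. By Euler's identity, $f(z)-z^\top\nabla f(z)=-\partial_nc_0(z,1)\le-1/B$. The last claim of the lemma then gives $\sum_k\omega_k\le CN^{n-1}e^{-1/(Bh^2)}$, which is at most one for large $N$. ∎

## Appendix C. Proofs for Section 4

**Proof of Theorem 4.1.** Regularity holds for all elements of $\Omega_N$. Let $\omega^*$ be the array from Theorem 3.1. By the definition of $\widehat\omega$, for $y\in\mathcal G$ and all $i$,
$$
|x_{\widehat\omega,i}(y)-x_{0,i}(y)|\le\|x_{\omega^*}-\widetilde x\|_{\mathcal Y}+N^{-r-1}+\|\widetilde x-x_0\|_{\mathcal Y}\le2\|\widetilde x-x_0\|_{\mathcal Y}+Ch^{r+1}.
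$$
The numerators and the denominator in (7) are sums of positive terms whose logarithmic derivatives on $\mathcal Y$ are bounded by $\lambda N+C$. Also, $0<x_{\omega,i}\le1/y_i$. Hence every $x_\omega$ is Lipschitz on $\mathcal Y$ with constant $CN^2$. Since $x_0$ is Lipschitz too, passing from $\mathcal G$ to $\mathcal Y$ adds at most $CN^{-r-1}$ to the bound. ∎

**Proof of Theorem 4.2.** Let $\psi$ be a smooth function supported in the unit ball, with derivatives up to order $r+2$ bounded by one, and with $\partial_1\psi(0)\ne0=\partial_2\psi(0)$. For small $\delta$, choose $M\ge c\delta^{-n}$ disjoint balls of radius $\delta$ in $\mathcal Y$, with centers $y^1,\dots,y^M$. Put
$$
V^0(y)=-\sum_i\log y_i,\qquad V^j(y)=V^0(y)+\delta^{r+2}\psi\big((y-y^j)/\delta\big).
$$
All of these functions satisfy Assumption 3.1 when $B$ is large and $\delta$ is small.

Let $w^j_i(y)=y_i\partial_iV^j/(y^\top\nabla V^j)$ be the budget shares. They equal $1/n$ outside the $j$th ball and are within $C\delta^{r+1}$ of $1/n$ inside it. At its center, $|w^j_1-w^j_2|\ge c\delta^{r+1}$. The $M+1$ demand systems are therefore pairwise at distance at least $c\delta^{r+1}$ in $\|\cdot\|_{\mathcal Y}$.

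Under $P_j$, let the consumer spend the whole budget on good $i$ with probability $w^j_i(Y)$. Then $P_j\in\mathcal P$. Bounding the Kullback–Leibler divergence by the chi-square divergence gives
$$
\mathrm{KL}(P_j^T,P_0^T)\le CT\delta^{2r+2+n}.
$$
Take $\delta=c_0(\log T/T)^{1/(2r+2+n)}$ with $c_0$ small. The divergence is then at most $\alpha\log M$ with $\alpha=1/16$. Under this condition, Theorem 2.5 of Tsybakov (2009) states that, for some $j$, any estimator errs by at least half the pairwise distance with $P_j$-probability at least
$$
\frac{\sqrt M}{1+\sqrt M}\Big(1-2\alpha-\sqrt{2\alpha/\log M}\Big).
$$
This exceeds $1/2$ for large $T$. ∎

## Appendix D. Auxiliary Lemma

**Lemma D.1.** *Let $n\ge1$ and $r\ge2$. Suppose that $f\in C^{r+2}(\mathcal U)$ satisfies $\|f\|_{r+2}\le B$, $\nabla^2f\succeq I/B$ and $-\nabla f\in(0,1)^n$ on $\mathcal U$. Then for $N\ge N_0$ there are $\omega_k\ge0$, $k\in\{1,\dots,N\}^n$, not all zero, such that $f_N(y)=h^2\log\sum_k\omega_ke^{-\lambda k^\top y}$ satisfies*
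$$
\sup_{\mathcal Y}|\partial^\gamma(f_N-f)|\le Ch^{r+2-|\gamma|},\qquad|\gamma|\le2.
$$
*In addition, $\omega_k\le C\exp\big(h^{-2}\sup_{z\in\mathcal U}\{f(z)-z^\top\nabla f(z)\}\big)$. The constants $C$ and $N_0$ depend only on $(n,r,B,\mathcal Y,\mathcal U)$.*

**Proof.** *Step 1: a positive continuous mixture.* For $y,z\in\mathcal U$, let
$$
\Delta(y,z)=f(y)-f(z)-\nabla f(z)^\top(y-z),\qquad J(z)=\sqrt{\det\nabla^2f(z)}.
$$
Fix a smooth function $\chi\ge0$ with compact support in $\mathcal U$ that equals one near $\mathcal Y$. For $y\in\mathcal U$, define
$$
\mathcal Ku(y)=(2\pi h^2)^{-n/2}\int(\chi uJ)(z)\,e^{-\Delta(y,z)/h^2}dz,\qquad\mathcal Ru=\chi u-\mathcal Ku.
$$
We claim that
$$
\|\mathcal Ru\|_l\le C\|u\|_l\quad(0\le l\le r),\qquad\|\mathcal Ru\|_{l-1}\le Ch\|u\|_l\quad(1\le l\le r).\tag{9}
$$

By Taylor's formula, $\Delta(y,y+v)=v^\top M(y,v)v$, where
$$
M(y,v)=\int_0^1\tau\,\nabla^2f(y+\tau v)\,d\tau\succeq I/(2B).
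$$
Put $G(y,v,t)=(\chi uJ)(y+v)\exp(-t^\top M(y,v)t)$, and set $G=0$ when $y+v\notin\mathcal U$. Both $J$ and $M$ have $r$ bounded continuous derivatives, and $\chi$ has compact support. So $G$ is $C^l$ in $(y,v)\in\mathcal U\times\mathbb R^n$, and its derivatives in $(y,v)$ up to order $l$ are bounded by $C\|u\|_le^{-c|t|^2}$.

Since $M(y,0)=\nabla^2f(y)/2$, we have $(2\pi)^{-n/2}\int G(y,0,t)\,dt=(\chi u)(y)$. Substituting $z=y+ht$ in $\mathcal Ku$ gives
$$
\mathcal Ru(y)=(2\pi)^{-n/2}\int\{G(y,0,t)-G(y,ht,t)\}\,dt.
$$
Differentiating under the integral proves the first bound in (9). Applying the mean value theorem in $v$ as well proves the second.

Let $u_0=1$ and $u_{j+1}=\mathcal Ru_j$. By (9),
$$
\|u_j\|_{r-j}\le Ch^j\quad(0\le j\le r),\qquad\|u_r\|_l\le Ch^{r-l}\quad(0\le l\le r).\tag{10}
$$
For the last bound, use the first inequality of (9) $l$ times and then the second $r-l$ times.

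Set $u=u_0+\dots+u_{r-1}$. Then $u=1+O(h)$, so $u$ is positive for large $N$. Since $\mathcal Ku_j=\chi u_j-u_{j+1}$, the sum telescopes where $\chi=1$:
$$
\mathcal Ku=1-u_r\quad\text{near }\mathcal Y.\tag{11}
$$

*Step 2: the coefficients.* By strong convexity, $-\nabla f$ is a diffeomorphism from $\mathcal U$ onto an open subset of $(0,1)^n$. Its inverse $\zeta$ satisfies $D\zeta=-(\nabla^2f\circ\zeta)^{-1}$, so $\zeta$ has bounded derivatives up to order $r+1$.

Let $a_j=(\chi u_j/J)\circ\zeta$, extended by zero, and let $a=a_0+\dots+a_{r-1}\ge0$. The substitution $z=\zeta(\xi)$ has Jacobian $J^{-2}$ and gives
$$
\mathcal Ku(y)=(2\pi h^2)^{-n/2}\int a(\xi)\,e^{-\Delta(y,\zeta(\xi))/h^2}d\xi.
$$
Let $A(y)$ be the same expression with the integral replaced by $N^{-n}$ times the sum over $\xi=k/N$, $k\in\mathbb Z^n$. Only $k\in\{1,\dots,N\}^n$ can contribute. We have
$$
f(y)-\Delta(y,\zeta(\xi))=f(\zeta(\xi))+\xi^\top\zeta(\xi)-\xi^\top y,
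$$
and $\xi/h^2=\lambda k$ at $\xi=k/N$. It follows that $e^{f(y)/h^2}A(y)=\sum_k\omega_ke^{-\lambda k^\top y}$, where, with $L=Nh=\log N$,
$$
\omega_k=(2\pi)^{-n/2}L^{-n}\,a(\xi)\exp\Big(\frac{f(\zeta(\xi))+\xi^\top\zeta(\xi)}{h^2}\Big)\Big|_{\xi=k/N}.
$$
These coefficients are non-negative and satisfy the stated upper bound. Wherever $A>0$,
$$
f_N=f+h^2\log A.\tag{12}
$$

*Step 3: the discretization error.* We show that
$$
\sup_{\mathcal Y}|\partial^\gamma(A-\mathcal Ku)|\le Ch^{r-|\gamma|},\qquad|\gamma|\le2.\tag{13}
$$
Fix $y\in\mathcal Y$, put $\xi_y=-\nabla f(y)$, and write $\xi=\xi_y+ht$. At fixed $\xi$, the gradient of $\Delta(y,\zeta(\xi))$ in $y$ is $\xi-\xi_y$. Hence
$$
h^{|\gamma|}\partial_y^\gamma e^{-\Delta/h^2}=q(t)\,e^{-\Delta/h^2},
$$
where $q(t)$ is $1$, $-t_i$ or $t_it_j-\partial_{ij}f(y)$, according to $\gamma$. Define
$$
\Phi(t)=q(t)\,a(\xi_y+ht)\,e^{-\Delta(y,\zeta(\xi_y+ht))/h^2},
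$$
with $\Phi=0$ where $a$ vanishes. Then, for a translate $\Gamma$ of the lattice $L^{-1}\mathbb Z^n$,
$$
h^{|\gamma|}\partial^\gamma(A-\mathcal Ku)(y)=(2\pi)^{-n/2}\Big(L^{-n}\sum_{t\in\Gamma}\Phi(t)-\int\Phi(t)\,dt\Big).\tag{14}
$$
We claim that there is a polynomial $P$, with degree and coefficients bounded by $C$, such that for all $t$,
$$
|\Phi(t)-\Phi_0(t)|\le Ch^re^{-c|t|^2},\qquad\Phi_0(t)=P(t)\exp\big(-\tfrac12t^\top(\nabla^2f(y))^{-1}t\big).\tag{15}
$$

The domain of $\zeta$ contains a ball of some fixed radius $\epsilon_0$ around $\xi_y$. To see this, take a closed ball of fixed radius around $y$ inside $\mathcal U$. For small $v$, strong convexity forces the minimum of $f(z)+(\xi_y+v)^\top z$ over that ball to be interior.

As a function of $\xi$, $\Delta(y,\zeta(\xi))$ has gradient $y-\zeta(\xi)$ and Hessian $(\nabla^2f(\zeta(\xi)))^{-1}$. Its value and gradient vanish at $\xi_y$. So, for $|v|\le\epsilon_0$,
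$$
\Delta(y,\zeta(\xi_y+v))=v^\top\widetilde M(v)v,\qquad\widetilde M(v)=\int_0^1(1-\tau)\big(\nabla^2f(\zeta(\xi_y+\tau v))\big)^{-1}d\tau\succeq cI,
$$
and $\widetilde M$ has $r$ bounded derivatives. Thus, for $|ht|\le\epsilon_0$,
$$
\Phi(t)=\sum_{j<r}G_j(ht,t),\qquad G_j(v,t)=q(t)\,a_j(\xi_y+v)\,e^{-t^\top\widetilde M(v)t}.
$$
By (10), the derivatives of $G_j$ in $v$ up to order $r-j$ are bounded by $Ch^je^{-c|t|^2}$. Expand $G_j$ around $v=0$ to order $r-j-1$ and evaluate at $v=ht$. The Taylor polynomials add up to a function of the form $\Phi_0$. The $j$th remainder is at most $Ch^j|ht|^{r-j}e^{-c|t|^2}$. This proves (15) for $|ht|\le\epsilon_0$.

For the remaining $t$, note that $\Delta(y,\zeta(\xi))\ge c|\zeta(\xi)-y|^2\ge c|\xi-\xi_y|^2$. So $|\Phi|$ and $|\Phi_0|$ are both bounded by $Ce^{-c|t|^2}$. When $|t|>\epsilon_0/h$, this is at most $Ch^re^{-c|t|^2/2}$, which completes the proof of (15).

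Since $L\ge1$, (15) shows that $\Phi-\Phi_0$ contributes at most $Ch^r$ to both the sum and the integral in (14). The Fourier transform of $\Phi_0$ is bounded by $Ce^{-c|\eta|^2}$ at frequency $\eta$. Poisson summation therefore gives
$$
\Big|L^{-n}\sum_{t\in\Gamma}\Phi_0(t)-\int\Phi_0(t)\,dt\Big|\le C\sum_{j\in\mathbb Z^n\setminus\{0\}}e^{-cL^2|j|^2}\le Ce^{-c\log^2N}\le Ch^r.
$$
This proves (13).

*Step 4: conclusion.* By (10), (11) and (13), $|\partial^\gamma(A-1)|\le Ch^{r-|\gamma|}$ on $\mathcal Y$ for $|\gamma|\le2$. In particular, $A\ge1/2$ on $\mathcal Y$ for large $N$, so the coefficients are not all zero and $|\partial^\gamma\log A|\le Ch^{r-|\gamma|}$. The lemma now follows from (12). ∎
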